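\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\inter}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Critical Values in Morse-Rad\'o Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, Secondary 53C42, 55N31}
\keywords{Minimal surfaces, critical values, persistence}

\begin{document}

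\begin{abstract}
We locate the critical values of a minimal Rad\'o function, such as the height function of a minimal surface, in terms of its boundary values and the topology of its domain. The boundary values can be any continuous function. The result refines the formula of Hoffman, Mart\'in and White for the number of saddles, and we prove a converse by constructing minimal surfaces in $\RR^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a compact, connected minimal surface in $\RR^n$, let $F$ be a linear function that is not constant on $M$, and let $f=F|\partial M$. Three known results relate $f$ to the critical points of $F|M$, counted with multiplicity.
\begin{enumerate}[\upshape(a)]
\item If $M$ is a disk with an interior critical point of multiplicity $k$ at height $c$, then $f$ takes the value $c$ at least $2k+2$ times (Rad\'o~\cite{Rado}).
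\item If $M$ is a disk, then $F|M$ has fewer interior critical points than $f$ has local minima, provided the latter are finite in number (Schneider~\cite{Schneider}).
\item If the set $Q$ of local minima of $f$ is finite, then the number $\NN$ of interior critical points and the number $s^\partial$ of boundary saddles satisfy
\begin{equation}\label{hmw}
 \NN+s^\partial=|Q|-\chi(M)
\end{equation}
(Hoffman, Mart\'in and White~\cite[Theorem~1]{HMW}).
\end{enumerate}
Formula~\eqref{hmw} is proved in~\cite{HMW} for minimal surfaces in Riemannian manifolds, with a suitable foliation in place of the parallel hyperplanes. It does not say at what heights the saddles occur. It also gives no information if $Q$ is infinite, as can happen even for smooth boundary curves.

Here we locate the heights of the saddles for arbitrary continuous $f$, and we show that the resulting restrictions are sharp. To state the results, we replace the number $|Q|-\chi(M)$ by a list of intervals.

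For $s<t$, let $\nu(s,t)$ be the number of times that $f$ climbs from height $s$ to height $t$ as one goes once around each component of $\partial M$. There is a unique family of nondegenerate closed intervals, repetitions allowed, such that
\begin{equation}\label{bars}
 \text{exactly $\nu(s,t)$ of the intervals contain $[s,t]$, for all $s<t$.}
\end{equation}
(See \S\ref{bar-section}.) These are the persistence intervals, or {\bf bars}, of $f$. If $Q$ is finite, there are $|Q|$ bars. Let $R=[\min f,\max f]$, and let
\[
 \Ll(M,f)=\text{the bars of $f$, together with $-\chi(M)$ further copies of $R$.}
\]
If $M$ is a disk, this means that one bar equal to $R$ is deleted.

\begin{theorem}\label{main}
Let $M$ be a compact, connected surface with boundary, and let $u$ be a minimal immersion, possibly branched, of its interior into a Riemannian manifold $N$. Let $F:N\to\RR$ be a continuous function whose level sets are smooth minimal surfaces if $\dim N=3$ and totally geodesic hypersurfaces if $\dim N>3$, and which takes both larger and smaller values arbitrarily near each point. Suppose that $F\circ u$ is nonconstant and extends continuously to $M$, with boundary values $f$.

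Then one can choose a number $c_I\in I$ for each $I\in\Ll(M,f)$ so that the following hold for every $c\in\RR$.
\begin{enumerate}[\upshape(1)]
\item The number $\NN(c)$ of interior critical points at height $c$ satisfies
\[
 \NN(c)\le |\{I: c_I=c \text{ and } c\in\inter I\}|.
\]
\item If $f^{-1}(c)$ is finite, so that the number $s^\partial(c)$ of boundary saddles at height $c$ is defined, then
\[
 \NN(c)+s^\partial(c)=|\{I: c_I=c\}|.
\]
\end{enumerate}
\end{theorem}

(Multiplicities are recalled in \S\ref{rado-section}. Theorem~\ref{main} follows from Theorem~\ref{quoted} and the purely topological Theorem~\ref{rado-main}.)

The assumptions on $F$ are those of~\cite[Theorem~1]{HMW}. If $Q$ is finite, then so is every level set of $f$, and summing~(2) over $c$ gives~\eqref{hmw}. More generally, if the level sets of $f$ are finite, then the saddles correspond bijectively to the intervals of $\Ll(M,f)$, and the height of each saddle lies in its interval. This can be viewed as a Rolle theorem for minimal surfaces.

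For example, let $M$ be a disk and let the successive extreme values of $f$ be $0,3,2,4,1,5$. Formula~\eqref{hmw} says that there are two saddles. The bars are $[0,5]$, $[1,4]$ and $[2,3]$, so Theorem~\ref{main} adds that one saddle has height in $[2,3]$ and that the other has height in $[1,4]$.

Theorem~\ref{main} has a converse, already for the height function in $\RR^3$.

\begin{theorem}\label{converse}
Let $M$ be a compact, connected surface with boundary, orientable or not, and let $f:\partial M\to\RR$ be continuous and nonconstant. For each $I\in\Ll(M,f)$, let $c_I$ be any interior point of $I$. If $f$ is constant on some components of $\partial M$, assume that those constants are not among the $c_I$.

Then there is a continuous map $X=(X_1,X_2,X_3):M\to\RR^3$ such that
\begin{enumerate}[\upshape(1)]
\item $X$ is a conformal minimal immersion of $\inter M$, for some conformal structure,
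\item $X_3|\partial M=f$, and
\item $X_3$ has one simple interior critical point at height $c_I$ for each $I\in\Ll(M,f)$, and no other interior critical points.
\end{enumerate}
\end{theorem}

Suppose, then, that $f$ is nonconstant on each boundary circle. A family of real numbers occurs among the interior critical values of some minimal surface with the data $(M,f)$ \emph{if and only if} its members can be placed in the interiors of distinct intervals of $\Ll(M,f)$. In particular, we get the best bound for every set of heights.

\begin{corollary}\label{set-bound}
In Theorem~\ref{main}, let $E$ be a nonempty subset of $\inter R$, and let $b(E)$ be the number of bars whose interiors meet $E$. Then
\[
 \sum_{c\in E}\NN(c)\le b(E)-\chi(M).
\]
For every $M$, every $f$ that is nonconstant on each component of $\partial M$, and every such $E$, equality holds for some minimal surface in $\RR^3$.
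\end{corollary}

For equality, take $c_I\in E$ whenever possible in Theorem~\ref{converse}. The results of Rad\'o and Schneider are the two extreme cases of the inequality, in which $E$ is a point or all of $\inter R$.

\begin{remark}
In Theorem~\ref{main}, the map $u$ need not extend to $\partial M$. By replacing $F$ with $\arctan F$, one can also allow infinite boundary values. The theorem therefore applies to many noncompact surfaces, whether or not $F\circ u$ is proper.
\end{remark}

For plane domains, formulas like~\eqref{hmw} go back to Morse and Heins; see~\cite{Morse}. Related bounds on the total number of critical points of solutions of elliptic equations are in~\cite{Al,AM,DLT}, and pseudoharmonic functions on the disk with finitely many boundary extrema are described combinatorially in~\cite{PY}. The results closest to Theorem~\ref{main} are in~\cite{HMW}. Theorem~41 there bounds the number of saddles at a single height. Theorem~27 there counts the saddles between two heights, but in terms of the Euler characteristic of that part of the surface, which $M$ and $f$ do not determine.

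The proof of Theorem~\ref{main} uses the elder rule of persistent homology~\cite{EH}, once on $\partial M$ and once on $M$. The comparison of the two is an instance of the induced matching of Bauer and Lesnick~\cite{BL}. For height functions on Euclidean domains, persistence on a domain and on its boundary were compared in~\cite{EK,TRM}. The proof of Theorem~\ref{converse} uses an idea of Calabi~\cite{Calabi}, the devices of oscillation and compression from Gromov's h-principle~\cite{Gromov}, and the approximation theory of Alarc\'on, Forstneri\v c and L\'opez~\cite{AL1,AL2,AFL1,AFL2}.

Sections~\ref{rado-section} and~\ref{bar-section} contain preliminaries. Theorem~\ref{main} is proved in \S\S\ref{slice-section}--\ref{locate-section}, and Theorem~\ref{converse} in \S\S\ref{morse-section}--\ref{minimal-section}. The examples in \S\ref{example-section} explain the restrictions that remain in the two theorems.

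\section{Minimal Rad\'o Functions}\label{rado-section}

\begin{definition}
A continuous function $F$ on a surface without boundary is a {\bf minimal Rad\'o function} if each point $p$ is the center of a topological coordinate $z$ in which $F-F(p)$ has the same sign as $\operatorname{Re}z^{\ell}$, for some integer $\ell=\ell(p)\ge1$. The {\bf multiplicity} of $p$ is $w(p)=\ell(p)-1$, and $p$ is a {\bf critical point}, or {\bf saddle}, if $w(p)>0$.
\end{definition}

By the Schoenflies theorem, this agrees with~\cite[Definitions~5 and~38]{HMW}. The level set through $p$ cuts a neighborhood of $p$ into $\ell(p)$ {\bf lower sectors}, where $F<F(p)$, alternating with $\ell(p)$ {\bf upper sectors}.

\begin{theorem}[{\cite[Theorems~8, 41, 49 and~50]{HMW}}]\label{quoted}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item In Theorem~\ref{main}, $F\circ u$ is a minimal Rad\'o function on $\inter M$. Away from branch points, $w(p)$ is the order of contact of the surface with the level set of $F$.
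\item Let $F$ be continuous on a compact surface $M$ and minimal Rad\'o on $\inter M$. If $F^{-1}(c)\cap\partial M$ is finite, then $F^{-1}(c)$ is a finite graph.
\end{enumerate}
\end{theorem}

From here through \S\ref{locate-section}, $M$ is a compact, connected surface with boundary, $F:M\to\RR$ is continuous and is minimal Rad\'o on $\inter M$, and $f=F|\partial M$. The components of $\partial M$ are $\Gamma_1,\dots,\Gamma_k$, and $f(\Gamma_j)=[a_j,b_j]$. Homology has coefficients in $\ZZ_2$.

Since $F$ has no interior local extrema, every component of $\{F<t\}$ or of $\{F>t\}$ meets $\partial M$. On a component of $\{F<t\}$, the function $F$ attains its minimum, and it does so only on $\partial M$.

Suppose that $f^{-1}(c)$ is finite. If $p\in f^{-1}(c)$ has valence $v$ in the graph $F^{-1}(c)$, then a neighborhood of $p$ is cut into $v+1$ sectors, alternately lower and upper. Following~\cite[Definition~23]{HMW}, we set $w(p)=\lfloor v/2\rfloor$. We again let $\ell(p)$ be the number of lower sectors. The point $p$ belongs to the set $Q$ of local minima of $f$ exactly when the first and last sectors are upper. Hence, at interior and boundary points alike,
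\begin{equation}\label{weight}
 w(p)=\begin{cases}\ell(p)&\text{if $p\in Q$},\\ \ell(p)-1&\text{otherwise.}\end{cases}
\end{equation}
The numbers $\NN(c)$ and $s^\partial(c)$ are the sums of $w$ over the interior points and over the boundary points of $F^{-1}(c)$. The first is defined for all $c$, and may be infinite.

\section{Bars}\label{bar-section}

In this section $f$ can be any continuous function on $\partial M$. Formally, $\nu(s,t)$ is the number of components of $\{f<t\}$ that meet $\{f\le s\}$ and are not whole circles. It is finite by compactness. At most one family satisfies~\eqref{bars}, because the number of copies of $[s,t]$ in such a family is
\[
 \lim_{\eps\downarrow0}\big(\nu(s,t)-\nu(s-\eps,t)-\nu(s,t+\eps)+\nu(s-\eps,t+\eps)\big).
\]
We need two constructions of this family. Both are familiar when $f$ has finitely many extrema. The first is the elder rule, and the second is a form of the rainflow count; see~\cite{EH,Rychlik,BCES}.

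Parametrize $\Gamma_j$ bijectively by $[j,j+1)$. Order the points of $\partial M$ by the value of $f$, and break ties by the parameter. Every nonempty compact subset of $\partial M$ has a first point, and hence so does every component of $\{f<t\}$. Let $Z$ be the set of first points of all these components, for all $t$. It is countable, since rational $t$ suffice. For $q\in Z$, let
\[
 d(q)=\sup\{t>f(q): \text{$q$ is first in its component of $\{f<t\}$}\}.
\]
Then $q$ is first in that component exactly when $f(q)<t\le d(q)$. Let $q_j$ be the first point of $\Gamma_j$. Then $d(q_j)=\infty$, and $d(q)\le b_j$ for the other points $q$ of $Z\cap\Gamma_j$.

\begin{lemma}\label{elder}
The bars of $f$ are the intervals $[f(q),d(q)]$ with $q\in Z\setminus\{q_1,\dots,q_k\}$, together with those intervals $[a_j,b_j]$ that are nondegenerate.
\end{lemma}

\begin{proof}
Fix $j$ and $s<t$. If $t\le b_j$, the listed intervals that come from $\Gamma_j$ and contain $[s,t]$ correspond to the points $q\in Z\cap\Gamma_j$ with $f(q)\le s$ and $d(q)\ge t$. These are the first points of the components in $\Gamma_j$ counted by $\nu(s,t)$. If $t>b_j$, there are no such intervals and no such components.
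\end{proof}

If $f^{-1}(c)$ is finite, then $Z$ and $Q$ have the same points at height $c$. In particular, there are $|Q|$ bars if $Q$ is finite.

For the second construction, let $\Gamma$ be the union of the circles on which $f$ is nonconstant. A {\bf run} is a closed arc $S\subset\Gamma$ such that $f|S$ is nonconstant and attains its minimum at one end and its maximum at the other. We orient $S$ from its low end to its high end. Its {\bf drop} is the maximum of $f(x)-f(y)$ over $x\le y$ in $S$.

Suppose that the drop is positive and is attained at $x<y$. Then $x$ and $y$ cut $S$ into three runs. On each of them, the drop is at most $f(x)-f(y)$ and the oscillation of $f$ is at least $f(x)-f(y)$. We call this operation {\bf splitting} $S$, and we say that it {\bf records} the interval $[f(y),f(x)]$.

Let $\Ss_0$ be a division of each circle of $\Gamma$ into two runs. Given $\Ss_n$, let $\lambda_n$ be the largest drop of its runs, and form $\Ss_{n+1}$ by splitting one run with that drop. If $\lambda_n=0$, let $\Ss_{n+1}=\Ss_n$. The ends of the runs of $\Ss_n$ are its {\bf vertices}.

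\begin{lemma}\label{splitting}
We have $\lambda_n\to0$. The bars of $f$ are the recorded intervals, together with those intervals $[a_j,b_j]$ that are nondegenerate.
\end{lemma}

\begin{proof}
The sequence $\lambda_n$ is nonincreasing. After $n$ splittings there are at least $n$ runs on which the oscillation is at least $\lambda_n$. Thus $\lambda_n\to0$ by uniform continuity.

Let $\nu_n(s,t)$ be the number of climbs of a function that agrees with $f$ at the vertices of $\Ss_n$ and is monotone between them. Then $\nu_0(s,t)$ is the number of $j$ with $[s,t]\subset[a_j,b_j]$. A splitting raises $\nu_n(s,t)$ by one if the recorded interval contains $[s,t]$, and otherwise leaves it unchanged. Once $\lambda_n<t-s$, no run contains a descent from $t$ to $s$, so $\nu_n(s,t)=\nu(s,t)$. This proves~\eqref{bars}.
\end{proof}

\section{Slices}\label{slice-section}

We now list the changes in the homology of $\{F<t\}$ as $t$ increases, and compare them with the saddles, one height at a time.

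By the first point of a subset of $M$ we mean its first point on $\partial M$. Each component of $\{F<t\}$ has a first point. That point belongs to $Z$ and minimizes $F$ on the component. For $q\in Z$, let
\[
 e(q)=\sup\{t>f(q):\text{$q$ is first in its component of $\{F<t\}$}\},
\]
with $e(q)=f(q)$ if there is no such $t$. As before, $q$ is first in that component exactly when $f(q)<t\le e(q)$. Since $\{f<t\}\subset\{F<t\}$,
\begin{equation}\label{between}
 f(q)\le e(q)\le d(q).
\end{equation}
If $q_*$ is the first point of $\partial M$, then $e(q_*)=\infty$. For all other $q\in Z$ we have $e(q)\in R$.

Let $L_c$ be the image of $H_1(\{F<c\})$ in $H_1(M)$, and let
\[
 L'_c=L_c+\operatorname{span}\{[\Gamma_j]:b_j\le c\},\qquad L_{c+}=\bigcap_{t>c}L_t.
\]
Then $L_c\subset L_c'\subset L_{c+}\subset L_t$ for $c<t$, and $L_c=\bigcup_{t<c}L_t$. Choose a basis $z_1,\dots,z_{1-\chi(M)}$ of $H_1(M)$ such that each of these subspaces is spanned by an initial segment. Let $e(z_i)\in R$ be the number $c$ for which $z_i\in L_{c+}\setminus L_c$.

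\begin{definition}
The {\bf events} are the points of $Z\setminus\{q_*\}$ and the vectors $z_i$. The {\bf height} of an event is its value of $e$. An event $q$ is {\bf inner} if $f(q)<e(q)<d(q)$. An event $z_i$ of height $c$ is {\bf inner} if $z_i\notin L'_c$.
\end{definition}

\begin{proposition}\label{slice-inequality}
For every $c$, there are at least $\NN(c)$ inner events of height $c$.
\end{proposition}

\begin{proof}
Let $P$ be a finite set of interior saddles at height $c$, and let
\[
 B=\{F<c\}\cup\{f\le c\}.
\]
From each $p\in P$ draw a short segment into each lower sector. Let $\Vv$ be the space of those sums of segments that contain an even number of segments at each $p$. Then $\dim\Vv=\sum_{p\in P}w(p)$. Taking boundaries gives a linear map $\Vv\to H_0(B)$. Let $r$ be its rank and $\Vv_0$ its kernel. We find $r$ inner events of height $c$ in $Z$, and $\dim\Vv_0$ among the $z_i$.

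Consider the path components of $B$ that meet the segments. Each has a first point, at height less than $c$, because for $s<c$ only finitely many components of $\{F<c\}$ meet $\{F\le s\}$. Group together the path components that become connected when $P$ is added to $B$. Then $r$ is the number of these path components minus the number of groups. So $r$ of them have a first point $q$ that is not first in its group.

Such a point $q$ is first in its component of $\{F<c\}$, but not in its component of $\{F<t\}$ for any $t>c$. Thus $f(q)<e(q)=c$. Also, $q$ is first in its component $J$ of $\{f\le c\}$, because $J\subset B$. For $t$ slightly larger than $c$, its component of $\{f<t\}$ consists of $J$ and of points near the ends of $J$, where $f>f(q)$. Therefore $d(q)>c$, and $q$ is inner.

Next let $y\in\Vv_0$, and choose a chain $y'$ in $B$ with the same boundary. The class $[y+y']$ lies in $L_{c+}$ and is well defined modulo the image $L_B$ of $H_1(B)$. We claim that the resulting linear map $\Vv_0\to L_{c+}/L_B$ is injective.

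Suppose that $y$ contains a segment at $p$. The lower sector containing that segment has two distinct neighboring upper sectors. Join $p$ to $\partial M$ through each of them by a path along which $F>c$, except at $p$. Together the two paths form a cycle $\sigma$ relative to $\partial M$. It is disjoint from $B$, and it meets $y+y'$ only at $p$. There it has one segment of $y$ on one side and an odd number on the other. So the mod $2$ intersection number with $\sigma$ vanishes on $L_B$ but not on $[y+y']$. This proves the claim.

Since $L'_c\subset L_B$, we get $\dim\Vv_0\le\dim(L_{c+}/L'_c)$, which is the number of inner events $z_i$ of height $c$. Finally, take the supremum over $P$.
\end{proof}

\begin{proposition}\label{slice-equality}
If $f^{-1}(c)$ is finite, there are exactly $\NN(c)+s^\partial(c)$ events of height $c$.
\end{proposition}

\begin{proof}
Let $A=\{F<c\}$ and $A'=\{F\le c\}$. By Theorem~\ref{quoted}, we can triangulate $M$ so that $F^{-1}(c)$, and hence $A'$, is a subcomplex. For $t$ slightly larger than $c$, the set $\{F<t\}$ lies in a regular neighborhood of $A'$. Consequently distinct components of $A'$ lie in distinct components of $\{F<t\}$, and $L_{c+}$ is the image of $H_1(A')$.

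Moreover, $H_1(A')\to H_1(M)$ is injective. Indeed, a simplicial $2$-chain with boundary in $A'$ contains each component of $\{F>c\}$ entirely or not at all. It can contain none of them, since they all meet $\partial M$.

It follows that the number of events $q$ with $f(q)<e(q)=c$ is the dimension of the kernel of $H_0(A)\to H_0(A')$, and that the number of events $z_i$ of height $c$ is the dimension of the cokernel of $H_1(A)\to H_1(A')$. The sum of these two numbers is $\dim H_1(A',A)$.

If we separate the lower sectors at each vertex of the graph $F^{-1}(c)$, and discard isolated points, then $A'$ becomes a compact surface. The inclusion of $A$ in that surface is a homotopy equivalence. We recover $A'$ by identifying $\ell(p)$ points for each vertex $p$ and restoring the isolated points. Hence
\[
 \dim H_1(A',A)=\sum_{F(p)=c}\max\{\ell(p)-1,0\}.
\]

The remaining events of height $c$ are the points $q\in Q$ with $f(q)=e(q)=c$. If $q\in Q$ has height $c$ and $\ell(q)=0$, then $q$ is a strict local minimum of $F$, so $e(q)>c$. If $\ell(q)\ge1$, then $e(q)=c$. By~\eqref{weight}, the total number of events of height $c$ is $\sum_{F(p)=c}w(p)$.
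\end{proof}

\section{Locating the Saddles}\label{locate-section}

By~\eqref{between}, the bar $[f(q),d(q)]$ contains the height of the event $q$. It remains to find events for the intervals $[a_j,b_j]$. Call $\Gamma_j$ {\bf ordinary} if $e(q_j)<b_j$ or $e(q_j)=a_j$. Call it {\bf exceptional} if it is not ordinary and $b_j<\max f$.

\begin{lemma}\label{exceptional}
The exceptional circles can be assigned distinct events $z_i$ so that the event assigned to $\Gamma_j$ has height in $[a_j,b_j]$, and has height in $(a_j,b_j)$ if it is inner.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be exceptional. We first find a path $\sigma_j$ from $\Gamma_j$ to a point of $\partial M$ where $f>b_j$.

Suppose that $a_j<b_j$. Let $V$ be the component of $\{F<b_j\}$ containing $q_j$. Since $e(q_j)\ge b_j$, we have $F\ge a_j$ on $V$, and so $F>a_j$ on the connected open set $V\cap\inter M$. That set is not all of $\inter M$, so it has a frontier point in $\inter M$, at height $b_j$. Start at a point of $V\cap\Gamma_j$ where $f>a_j$, and travel through $V\cap\inter M$ to a small neighborhood of the frontier point. Enter an upper sector, and continue in $\{F>b_j\}$ to $\partial M$. Along this path $\sigma_j$ we have $F>a_j$.

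Suppose that $a_j=b_j$. Since $e(q_j)>a_j$, we have $F>a_j$ at interior points near $\Gamma_j$. So we can leave $\Gamma_j$ and travel in $\{F>a_j\}$ to $\partial M$. Along this path $\sigma_j$ we have $F\ge a_j$.

Number the circles so that the exceptional ones are $\Gamma_1,\dots,\Gamma_m$, with $b_1\le\dots\le b_m$. Let $\phi_j:H_1(M)\to\ZZ_2$ be the intersection number with $\sigma_j$. Then $\phi_j[\Gamma_j]=1$, and $\phi_j[\Gamma_h]=0$ for $h<j$. Also, $\phi_j$ vanishes on $L_{a_j+}$ if $a_j<b_j$, and on $L_{a_j}$ if $a_j=b_j$.

The \emph{index} of a nonzero vector in $H_1(M)$ will mean the largest $i$ such that $z_i$ occurs in it. Choose
\[
 y_j\in[\Gamma_j]+\operatorname{span}\{[\Gamma_1],\dots,[\Gamma_{j-1}]\}
\]
with the least possible index $i(j)$. All the candidates are nonzero, since $\phi_j=1$ on them. The indices are distinct: if $i(h)=i(j)$ with $h<j$, then $y_j+y_h$ would be a better choice than $y_j$. Assign $z_{i(j)}$ to $\Gamma_j$.

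Since $y_j\in L'_{b_j}$, we have $z_{i(j)}\in L'_{b_j}$. Thus its height is at most $b_j$, and is less than $b_j$ if the event is inner. Since $\phi_j(y_j)=1$, its height is greater than $a_j$ if $a_j<b_j$, and is at least $a_j$ if $a_j=b_j$. In the last case it follows that the event is not inner.
\end{proof}

\begin{theorem}\label{rado-main}
Let $M$ be a compact, connected surface with boundary. The conclusions of Theorem~\ref{main} hold for every continuous function $F:M\to\RR$ that is minimal Rad\'o on $\inter M$.
\end{theorem}

\begin{proof}
Enlarge the list $\Ll(M,f)$ by adding the degenerate intervals $[a_j,b_j]$ of the circles on which $f$ is constant. We match the enlarged list bijectively with the events, using Lemma~\ref{elder}.

Match each bar $[f(q),d(q)]$ with the event $q$. The unmatched events are then the $z_i$ and the points $q_j\ne q_*$. There are $k-\chi(M)$ of them, which is also the number of unmatched intervals. If $\Gamma_j$ is ordinary, match $[a_j,b_j]$ with $q_j$. If it is exceptional, use Lemma~\ref{exceptional}. So far, the height of each event lies in its interval, and lies in the interior if the event is inner.

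Suppose that $\Gamma_j$ is neither ordinary nor exceptional. Then $b_j=\max f$, $e(q_j)\ge b_j$ and $e(q_j)>a_j$. So $q_j$ is first in its component of $\{F<t\}$ for some $t\ge\max f$. That set contains $\inter M$ and is therefore connected. Hence $q_j=q_*$ and $[a_j,b_j]=R$. (For a disk, this is the deleted bar.) Thus all the intervals that are still unmatched are copies of $R$. Match them with the remaining events in any way.

Let $c_I$ be the height of the event matched with $I$. If $\NN(c)>0$, then $c\in\inter R$. So every inner event of height $c$ is matched with an interval that contains $c$ in its interior, and~(1) follows from Proposition~\ref{slice-inequality}. If $f^{-1}(c)$ is finite, then no degenerate interval lies at height $c$, and~(2) follows from Proposition~\ref{slice-equality}.
\end{proof}

\section{Morse Functions with Prescribed Critical Values}\label{morse-section}

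Let $M$, $f$ and the $c_I$ be as in Theorem~\ref{converse}. In this section we construct the function that will become $X_3$.

Let $\Gamma$ and $\Ss_n$ be as in \S\ref{bar-section}. Identify a collar of $\Gamma$ in $M$ with $\Gamma\times[-1,\infty]$, with coordinates $(\theta,t)$, so that $\Gamma$ itself is $\{t=\infty\}$. For $n\ge0$, let
\[
 K_n=M\setminus\big(\Gamma\times(n,\infty]\big).
\]
A smooth function on $\Gamma$ is {\bf $n$-adapted} if its critical points are nondegenerate and are exactly the vertices of $\Ss_n$, the high ends of the runs being maxima at which it is less than $f$, and the low ends being minima at which it is greater than $f$. The $n$-adapted functions form a convex set.

\begin{proposition}\label{model}
There is a continuous extension $F:M\to\RR$ of $f$, smooth on $M\setminus\Gamma$, with the following properties.
\begin{enumerate}[\upshape(1)]
\item The critical points of $F$ on $M\setminus\Gamma$ are nondegenerate interior saddles, one at height $c_I$ for each $I\in\Ll(M,f)$.
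\item $F(\cdot,n)$ is $n$-adapted for each $n\ge0$.
\item $F_{\theta\theta}F_t<0$ at each noncritical point of $\Gamma\times[0,\infty)$ where $F_\theta=0$.
\item In the layer $\Gamma\times[n,n+1]$, the set $\{F_\theta=0\}$ consists of the segments over the vertices of $\Ss_n$ and, if $\Ss_{n+1}\ne\Ss_n$, one further arc disjoint from them, with both ends on $\{t=n+1\}$. That arc contains one critical point $p_n$, and there are no other critical points in the layer.
\item Exactly one of the four level arcs leaving $p_n$ goes in the direction of decreasing $t$. It continues to $\{t=n\}$ without meeting $\{F_\theta=0\}$ again.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: the core $K_0$.} We use three surgeries. Each is performed near regular interior points, where there are coordinates $(x,y)$ with $F=y$.
\begin{enumerate}[\upshape(i)]
\item \emph{A cross-cap with a saddle at height $h$.} Cut along a short segment $\{|x|\le\delta,\ y=h\}$, and glue the point $x$ of the upper bank to the point $-x$ of the lower bank. The two ends become one point of cone angle $4\pi$, which is a nondegenerate saddle in the square root coordinate.
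\item \emph{A tube from a saddle at height $h$ to a new boundary circle at constant height $h'\ne h$.} Create a cancelling pair consisting of a saddle at height $h$ and an extremum. Pull the extremum beyond height $h'$, and cut it off at that height.
\item \emph{A handle joining points at heights $h$ and $h'$, with one saddle at each of these heights.} If $h\ne h'$, attach two tubes ending at height $(h+h')/2$ and glue their ends. If $h=h'$, cut along two horizontal segments and glue the banks crosswise. The gluing can be done with either orientation.
\end{enumerate}

Fix a small $\eta>0$. For each $\Gamma_j\subset\Gamma$, take a round disk $D_j$ carrying an affine function with range $[a_j+\eta,b_j-\eta]$. Let $c_j$ be the number chosen in the bar $[a_j,b_j]$, unless that bar was deleted. To \emph{attach $\Gamma_j$ at height $h$} to a surface means to join a point at height $h$ to a point of $D_j$ at height $c_j$ by a handle. If $f$ is constant on $\Gamma_j$, it means to use~(ii) with $h'=a_j$. This is possible whenever $h$ is one of the $c_I$, by hypothesis.

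If some $\Gamma_j$ has range $R$, start with $\Sigma=D_j$. Otherwise take two circles, one containing the minimum of $f$ and one containing the maximum. If $f$ is constant on both, let $\Sigma$ be a cylinder between the two heights. If $f$ is nonconstant on one of them, say $\Gamma_j$, let $\Sigma$ be the annulus obtained by attaching the other to $D_j$ at height $c_j$.

In all cases, the function on $\Sigma$ takes every value in $R$ that is not within $\eta$ of an end of $R$. Apart from the numbers $c_j$ of the other circles and the numbers chosen in the recorded intervals, exactly $\chi(\Sigma)-\chi(M)$ of the $c_I$ are still unused. Use them as the heights at which to attach the other circles, and then as the heights for cross-caps if $M$ is nonorientable, or for orientable handles if $M$ is orientable. Each of these numbers lowers the Euler characteristic by one, so the result is homeomorphic to $M$. We identify it with $K_0$ so that the circles $\{t=\text{const}\}$ near $t=0$ are concentric circles in the disks $D_j$, on which $F$ is $0$-adapted. Let $f_0=F(\cdot,0)$.

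{\bf Step 2: the layers.} For $n\ge1$ we will choose $n$-adapted functions $f_n$ with
\[
 |f_n-f|<\lambda_n+2^{-n}.
\]
This is possible because, on each run, $f$ is within $\lambda_n$ of its running maximum, which is monotone. The values of $f_n$ at the vertices can be taken as close as we like to those of $f$. We join $f_n$ to $f_{n+1}$ by a path along which the nondegenerate maximum values increase and the nondegenerate minimum values decrease, at nonzero speed. If $\Ss_{n+1}=\Ss_n$, a linear path will do.

Otherwise a run $S=[\alpha,\beta]$ is split at $x<y$. Let $c\in(f(y),f(x))$ be the number chosen in the recorded interval. By our choice of $f_n$, or of $\eta$ if $n=0$, we may assume that
\begin{equation}\label{range}
 f_n(\alpha)<c<f_n(\beta).
\end{equation}
Define $\tilde f(\theta)$ to be $\min\{c,\max_{[\alpha,\theta]}f\}$ on $[\alpha,x]$, to be $c$ on $[x,y]$, and to be $\max\{c,\min_{[\theta,\beta]}f\}$ on $[y,\beta]$. On the other runs let $\tilde f$ be the running maximum. Then $\tilde f$ is continuous, is monotone on each run of $\Ss_n$, agrees with $f$ at the vertices of $\Ss_n$, equals $c$ near $[x,y]$, and is within $\lambda_n$ of $f$.

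Near $[x,y]$, take a coordinate $\xi$ with $\xi(x)=-1$ and $\xi(y)=1$, and put
\begin{equation}\label{birth}
 g_s=c+\delta(\xi^3-3s\xi),\qquad -1\le s\le1.
\end{equation}
For small $\delta>0$, extend $g_s$ to a smooth family of functions on $\Gamma$, within $2^{-n}$ of $\tilde f$, whose only other critical points are nondegenerate ones at the vertices of $\Ss_n$. Arrange that the values there lie strictly between those of $f_n$ and $f$, and move toward those of $f$ at nonzero speed as $s$ increases. Then $g_{-1}$ is $n$-adapted and $g_1$ is $(n+1)$-adapted. Choose $f_{n+1}$ closer to $f$ than $g_1$ is at each vertex. Our path goes linearly from $f_n$ to $g_{-1}$, then along $g_s$, and then linearly to $f_{n+1}$.

Let $F(\cdot,t)$, $n\le t\le n+1$, be this path. At the corners of the paths, including those at integer $t$, the critical points of $F(\cdot,t)$ are nondegenerate, and the two one-sided derivatives $F_t$ have the same sign at each of them. So we can round the corners by a slight mollification in $t$, keeping (2), (3) and~\eqref{range}, and keeping $F_\theta=0$ on the segments over the vertices.

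The only critical point of $F$ in the layer is the point $\xi=s=0$ in~\eqref{birth}. It is a nondegenerate saddle at height $c$. The level set near it is $\{\xi=0\}\cup\{3s=\xi^2\}$, so just one level arc leaves it into $\{s<0\}$. That arc cannot reach the segments over $\alpha$ and $\beta$, by~\eqref{range} and~(3). This gives (4) and~(5). By Lemma~\ref{splitting}, we have~(1), and $F(\cdot,t)\to f$ uniformly as $t\to\infty$.
\end{proof}

Let $T_n$ be the union of the set in~(4) and the level arc in~(5). It is a finite disjoint union of trees, each of which meets $K_n$ transversally at one point. The next lemma pushes the layer toward $K_n\cup T_n$ without changing heights.

\begin{lemma}\label{compression}
Let $U$ be a neighborhood of $K_n\cup T_n$. There is a diffeomorphism $\Phi$, supported in $\Gamma\times[n,n+2]$, such that $F\circ\Phi=F$, such that $\Phi$ preserves each strip $S\times[n,\infty]$ with $S\in\Ss_n$, and such that $\Phi(K_{n+1})\subset U$.
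\end{lemma}

\begin{proof}
Let $\rho(t)\ge0$ be smooth, and positive exactly on $(n,n+2)$. Let $\Phi_\tau$ be the flow of
\[
 V=-\rho(t)\,F_\theta\,(F_\theta\,\partial_t-F_t\,\partial_\theta).
\]
Then $VF=0$ and $Vt=-\rho F_\theta^2\le0$. Also $V=0$ on the edges of the strips, so the strips are preserved. The compact sets $\Phi_\tau(K_{n+1})$ decrease as $\tau\to\infty$. It suffices to show that their intersection lies in $K_n\cup T_n$.

Let $p$ be a point of the intersection with $t>n$ and $F_\theta(p)\ne0$. Its backward orbit stays in $K_{n+1}$, and $t$ increases strictly along it. So it accumulates at a point $p'$ of the layer at which $F_\theta=0$, and it does so within $\{F=F(p'),\ t<t(p')\}$. If $p'$ were noncritical, the level set near $p'$ would be a graph $t=t(\theta)$ with $t'=0$ and $t''=-F_{\theta\theta}/F_t>0$ at $p'$. It would then have no points with $t<t(p')$. Thus $p'=p_n$, and $p$ lies on the arc in Proposition~\ref{model}(5).
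\end{proof}

\section{Minimal Surfaces with Prescribed Critical Values}\label{minimal-section}

Write $\RR^3=\CC\times\RR$. For a conformal minimal immersion $(Y,F)$ with Gauss map $g$, the Weierstrass formula reads
\begin{equation}\label{weierstrass}
 dY=\tfrac12\big(\,\overline{\omega/g}-g\,\omega\big),\qquad \omega=2\,\partial F.
\end{equation}
On a nonorientable surface, $g$ and $\omega$ live on the oriented double cover, and the deck transformation changes them to $-1/\bar g$ and $\bar\omega$.

Let $W$ be an open connected surface with a conformal structure, and let $F$ be a nonconstant harmonic function on $W$. We call a compact connected set $A\subset W$ {\bf admissible} if
\begin{enumerate}[\upshape(i)]
\item it is a union of finitely many disjoint smooth compact domains and finitely many disjoint smooth arcs, which meet the domains only at endpoints and transversally,
\item no component of $W\setminus A$ is relatively compact, and
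\item the critical points of $F$ in $A$ are interior points of $A$.
\end{enumerate}
A map $(Y,F):A\to\RR^3$ is a {\bf generalized minimal immersion} if it extends to a conformal minimal immersion near the domains, and if its Gauss map continues smoothly along the arcs, with values in $\CC\setminus\{0\}$, so that~\eqref{weierstrass} holds along them.

We use the Mergelyan theorem with a fixed component. It is contained in~\cite[Theorem~3.7.1]{AFL2} if $W$ is orientable and in~\cite[Theorem~4.8]{AFL1} if not; see also~\cite{AL1,AL2}.

\begin{theorem}\label{mergelyan}
Let $(Y,F)$ be a generalized minimal immersion on an admissible set $A$, nonflat on each of its domains. Then $Y$ is a uniform limit on $A$ of maps $Y':W\to\CC$ such that $(Y',F)$ is a conformal minimal immersion of $W$.
\end{theorem}

\begin{lemma}\label{arc}
Let $Y$ be a continuous complex function on a smooth arc along which $\omega\ne0$. There is a smooth, nowhere zero function $g$ on the arc, with prescribed germs at the ends, such that the solution of~\eqref{weierstrass} with the same initial value as $Y$ is uniformly as close to $Y$ as we wish.
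\end{lemma}

\begin{proof}
We may assume that $Y$ is smooth. Write $\omega=a(\tau)\,d\tau$ and $dY=v(\tau)\,d\tau$. Fix $r>2\max|v|$, and let $g=(re^{im\tau}-2v)/a$. The right side of~\eqref{weierstrass} becomes
\[
 \Big(v-\tfrac r2e^{im\tau}+\tfrac12\,\overline{a^2/(re^{im\tau}-2v)}\,\Big)\,d\tau .
\]
The last two terms form a uniformly convergent series in nonzero powers of $e^{im\tau}$, with continuous coefficients that do not depend on $m$. So their indefinite integral tends uniformly to $0$ as $m\to\infty$. Now fix a large $m$, and correct $g$ on very short intervals at the ends, keeping $g$ and $1/g$ bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $F$ be given by Proposition~\ref{model}. Form an open surface $W$ from $M\setminus\Gamma$ by adding a thin open collar along each remaining boundary circle, and extend $F$ to $W$ without new critical points.

Define a retraction $\pi_n:M\to K_n$ as follows. If $p\in S\times[n,\infty]$ with $S\in\Ss_n$, then $\pi_n(p)$ is the point of $S\times\{n\}$ at which $F$ is closest to $F(p)$. On the line over a vertex $x$ this point is $(x,n)$, by Proposition~\ref{model}(3). Hence $\pi_n$ is well defined and continuous.

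We construct conformal structures $J_n$ on $W$ and continuous maps $Y_n:M\to\CC$ such that
\begin{enumerate}[\upshape(a)]
\item $F$ is harmonic for $J_n$,
\item $(Y_n,F)|K_n$ extends to a nonflat conformal minimal immersion of $(W,J_n)$, and
\item on each strip $S\times[n,\infty]$ with $S\in\Ss_n$, the value $Y_n(p)$ depends only on $F(p)$.
\end{enumerate}
Lemma~\ref{calabi} in the Appendix gives $J_0$. On a small disk without critical points, integrate~\eqref{weierstrass} with a nonconstant, nowhere zero holomorphic $g$. Theorem~\ref{mergelyan} then gives a nonflat conformal minimal immersion $(Y',F)$ of $W$. Let $Y_0=Y'\circ\pi_0$.

Suppose that $J_n$ and $Y_n$ have been constructed, and let $\eps_n>0$. If the saddle $p_n$ is present, let $\Delta$ be a small disk around it whose boundary crosses each of the three branches of $T_n$ once, transversally. Otherwise let $\Delta=\emptyset$. The set $A=K_n\cup T_n\cup\Delta$ is admissible.

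On $\Delta$, take $g$ to be a fixed conformal coordinate vanishing at $p_n$. Since $\omega$ has a simple zero at $p_n$, formula~\eqref{weierstrass} defines a nonflat minimal immersion of $\Delta$, up to horizontal translation. Its image is as small as we like if $\Delta$ is small. Each component of $T_n$ is a tree attached to $K_n$ at one point, so there are no periods to close. Working outward from $K_n$ and using Lemma~\ref{arc} on each arc, we extend $(Y_n,F)|K_n$ to a generalized minimal immersion on $A$ that is within $\eps_n/2$ of $(Y_n,F)$.

By Theorem~\ref{mergelyan}, there is a nonflat conformal minimal immersion $(Y',F)$ of $(W,J_n)$ with $|Y'-Y_n|<\eps_n$ on $A$, and therefore on a neighborhood $U$ of $A$ in $M$. Let $\Phi$ be given by Lemma~\ref{compression}. By~(c), we have $Y_n\circ\Phi=Y_n$. Thus the error $E=Y'\circ\Phi-Y_n$ satisfies $|E|<\eps_n$ on $K_{n+1}$. Put
\[
 J_{n+1}=\Phi^*J_n,\qquad Y_{n+1}=Y_n+E\circ\pi_{n+1}.
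\]
Since $F\circ\Phi=F$, we have~(a), and $(Y_{n+1},F)=(Y',F)\circ\Phi$ on $K_{n+1}$, which gives~(b). Property~(c) holds because $\Ss_{n+1}$ refines $\Ss_n$. Moreover,
\[
 J_{n+1}=J_n\ \text{ on $K_n$},\qquad |Y_{n+1}-Y_n|<\eps_n\ \text{ on all of $M$}.
\]

If $\sum\eps_n<\infty$, then $Y_n$ converges uniformly on $M$ to a continuous map $Y$, and the $J_n$ stabilize to a conformal structure on $\inter M$. For that structure, $X=(Y,F)$ is conformal and harmonic. Choose compact sets $C_n\subset\inter K_n$ that exhaust $\inter M$. By the interior gradient estimate, $X$ is an immersion on $C_n$ provided $\sum_{m\ge n}\eps_m$ is smaller than a positive number determined by $J_n$ and $Y_n$. We can choose the $\eps_m$ successively so that this holds for every $n$. Since $X_3=F$, the theorem follows from Proposition~\ref{model}.
\end{proof}

\begin{remark}
If $Q$ is finite, then $\lambda_n=0$ for some $n$. In that case we can let $F(\cdot,n+1)$ take exactly the values of $f$ at the vertices, and stop the construction at $K_{n+1}$. The resulting surface is smooth up to its boundary, and its boundary heights are given by $f$ after a change of parameter.
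\end{remark}

\section{Three Examples}\label{example-section}

\begin{example}
Part~(2) of Theorem~\ref{main} does not extend to all heights if boundary saddles are detected by counting sectors. Let $C$ be the middle thirds Cantor set, and let $F=y$ on the planar disk
\[
 M=\{(x,y):0\le x\le1,\ -\operatorname{dist}(x,C)\le y\le\min\{x,1-x\}\}.
\]
There is one bar for each gap of $C$, so $\Ll(M,f)$ is infinite. But there is no point of $M$ at which two lower sectors meet, or at which two upper sectors meet. The only infinite level set of $f$ is $f^{-1}(0)$.
\end{example}

\begin{example}
The proviso about constant boundary values in Theorem~\ref{converse} cannot be dropped. Let $M$ be a pair of pants, with $f=0,1,2$ on its three boundary circles. Then $\Ll(M,f)$ consists of $[0,2]$. Suppose that there were an interior saddle $p$ at height $1$. All its lower sectors are joined in $\{F<1\}$ to the bottom circle, and all its upper sectors are joined in $\{F>1\}$ to the top circle. We would get two loops that meet only at $p$ and cross there, which is impossible in a planar surface.
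\end{example}

\begin{example}
The map $X$ in Theorem~\ref{converse} cannot in general be an embedding. Let $M$ be nonorientable, with two boundary circles on which $f=0$ and $f=1$. By the maximum principle, $X(\inter M)$ lies in the open slab $\{0<x_3<1\}$. If $X$ were injective, adding two planar disks would give a closed nonorientable surface embedded in $\RR^3$.
\end{example}

\appendix

\section{Making a Morse function harmonic}

The following lemma adapts Calabi's argument~\cite{Calabi} to open surfaces.

\begin{lemma}\label{calabi}
Let $F$ be a smooth function on a surface $W$ without boundary, all of whose critical points are nondegenerate saddles. Then $F$ is harmonic for some conformal structure on $W$ that is compatible with the smooth structure away from the saddles. The zeros of $\partial F$ are the saddles, and they are simple.
\end{lemma}

\begin{proof}
Fix a complete metric. In each direction, a gradient line either converges to a saddle or eventually leaves every compact set, and only countably many lines do the former. Let $p$ be a regular point. Take a short ascending arc through $p$ whose ends lie on none of those countably many lines. Continue it in both directions along gradient lines, and round the corners. This gives a properly embedded line through $p$ that is transverse to the level sets.

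The line has a closed tubular neighborhood, free of saddles, with coordinates $(F,\xi)$, where $|\xi|\le1$. Let $\beta\ge0$ be a bump function supported in $(-1,1)$ with $\beta(0)>0$. On the oriented double cover, let $\psi_p=\pm\beta(\xi)\,d\xi$, with the sign chosen so that $dF\wedge\psi_p\ge0$. This is a closed form that is odd under the deck transformation, and $dF\wedge\psi_p>0$ over $p$. A countable sum of such forms, with rapidly decreasing positive coefficients, is a smooth, closed, odd form $\psi$ with $dF\wedge\psi>0$ away from the saddles.

Locally $\psi=dG$. Away from the saddles, the maps $F+iG$ are the charts of a conformal structure, which descends to $W$. Near a saddle $p$, the function $G$ is strictly monotone along each of the four level arcs. So $F+iG$ takes its value at $p$ nowhere else nearby. It therefore maps a punctured neighborhood of $p$ onto a punctured disk as a finite covering. The degree is two, since there are four level arcs. A square root of $F+iG-(F+iG)(p)$ is the required chart at $p$.
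\end{proof}

\end{document}
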